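\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title[A short proof of $\cC^{1+\alpha}$-regularity for linearizable GIETs]{A short proof of the $\cC^{1+\alpha}$-regularity of conjugacies of linearizable generalized interval exchange transformations}
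\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a generalized interval exchange transformation, conjugate by a $\cC^1$ diffeomorphism $h$ to a typical standard one. Ghazouani and Ulcigrai proved that $h$ is $\cC^{1+\alpha}$ if $T$ is $\cC^3$ and its renormalisations approach the standard interval exchanges exponentially fast in the $\cC^2$ distance. They deduced $\cC^{1+\alpha}$-rigidity in genus two. We give a short proof of their theorem, which needs only convergence in the $\cC^1$ distance and H\"older continuity of $DT$ on each branch, and which gives an explicit exponent. The idea is to compare two nearby points in a Rohlin tower whose floors are much longer than the distance between the points. In such a tower the term-by-term distortion bound is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

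\subsection{Linearization and rigidity of GIETs}
A flow on a surface induces on a transverse segment a piecewise smooth bijection, called a generalized interval exchange transformation (GIET). Its linear models are the standard interval exchange transformations (IETs), and a basic question is how smooth a conjugacy to such a model has to be. For circle diffeomorphisms this is the subject of Herman's theory \cite{He}. In higher genus, the linearized problem was solved by Forni \cite{Fo} and by Marmi, Moussa and Yoccoz \cite{MMY1}, who went on to prove a local linearization theorem \cite{MMY2}.

Ghazouani and Ulcigrai obtained a global $\cC^1$-rigidity theorem in genus two \cite{GU1}, and raised the regularity from $\cC^1$ to $\cC^{1+\alpha}$ in a second paper \cite{GU2}. This note gives a simpler proof of the main results of the second paper.

\subsection{Regularity of conjugacies in genus two}
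Write $\cI_d$ for the space of irreducible IETs of $d$ intervals, with Lebesgue measure on the lengths, and $\mathcal B(T)$ for the boundary of a GIET $T$ (see \S~\ref{sec:giet}).

\begin{thma}[$\cC^{1+\alpha}$-rigidity for $d=4,5$, \cite{GU2}]
There is $0<\alpha<1$ such that almost every $T_0\in\cI_4\cup\cI_5$ has the following property. If $T$ is a $\cC^3$ GIET with $\mathcal B(T)=0$ and $h$ is a topological conjugacy between $T$ and $T_0$, then $h$ is a $\cC^{1+\alpha}$ diffeomorphism of $[0,1]$.
\end{thma}

\subsection{Regularity from convergence of renormalisation}
The passage from $\cC^1$ to $\cC^{1+\alpha}$ is the content of the next theorem, which holds in every genus. The renormalisation operator $\cR$ is the positive acceleration of Rauzy--Veech induction, or any of the other accelerations listed in \S~\ref{sec:ren}.

\begin{thmb}[exponential convergence implies $\cC^{1+\alpha}$-conjugacy]
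For every $d\geq2$ there is $\Theta=\Theta(d,\cR)>0$ such that almost every $T_0\in\cI_d$ has the following property. Let $T$ be a GIET of class $\cC^{1+\beta}$, $0<\beta\leq1$, conjugate to $T_0$ by a $\cC^1$ diffeomorphism $h$ of $[0,1]$. Suppose that, for some $C>0$ and $0<\lambda<1$,
\begin{equation}\label{eq:conv}
d_{\cC^1}(\cR^kT,\cI_d)\leq C\lambda^k\qquad\text{for all }k\geq0 .
\end{equation}
Then $h$ and $h^{-1}$ are of class $\cC^{1+\alpha}$ whenever
\begin{equation}\label{eq:alpha}
0<\alpha<\frac{\beta\,|\log\lambda|}{|\log\lambda|+\Theta}.
\end{equation}
\end{thmb}

Theorem B of \cite{GU2} assumes that $T$ is $\cC^3$ and that \eqref{eq:conv} holds for the larger distance $d_{\cC^2}$. It is therefore contained in the case $\beta=1$. For given $d$ and $\cR$ the exponent then depends on $\lambda$ alone, as it does there.

\subsection{The renormalisation input in genus two}
As in \cite{GU2}, Theorem A comes from combining Theorem B with the earlier $\cC^1$ theory. We quote the latter as it is summarized in \cite[Theorem C]{GU2}, keeping only convergence in the $\cC^1$ distance. It is not used in the proof of Theorem B.

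\begin{thmc}[$\cC^1$-rigidity and convergence of renormalisation, \cite{GU1}]
There is $0<\rho<1$ such that almost every $T_0\in\cI_4\cup\cI_5$ has the following property. If $T$ is a $\cC^3$ GIET with $\mathcal B(T)=0$ and $h$ is a topological conjugacy between $T$ and $T_0$, then $h$ is a $\cC^1$ diffeomorphism, and $d_{\cC^1}(\cR^kT,\cI_d)=O(\rho^k)$ for the positive acceleration $\cR$.
\end{thmc}

\subsection{On the proof strategy and related results}
Since \cite{He}, such questions have been approached through the cohomological equation satisfied by the logarithm of the derivative of the conjugacy; see also \cite{KT} for circle diffeomorphisms. One has to show that a continuous solution is H\"older. For interval exchanges, the closest earlier works are the following.
\begin{itemize}
\item Marmi and Yoccoz \cite{MY} prove H\"older regularity over IETs of restricted Roth type, for data of class $\cC^r$ with $r>1$. They combine a decomposition of orbits in time with a decomposition of intervals in space.
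\item Fr\k{a}czek and Kim \cite{FK} refine these decompositions and reach optimal exponents. They use decay of the special Birkhoff sums of the datum, together with bounds on those of its derivative.
\item In Theorem B the datum is a priori no better than $\cC^1$, however smooth $T$ is, so \cite{MY} does not apply. Ghazouani and Ulcigrai \cite{GU2} approximate arbitrary points by points of one orbit. They control the resulting \emph{broken Birkhoff sums} through the non-linearity of all previous renormalisations, which is where they need $\cC^2$ convergence.
\end{itemize}
Exponential convergence of renormalisation also leads to $\cC^{1+\alpha}$ conjugacies between two non-linear maps of bounded type: see \cite{dFdM} for critical circle maps and \cite{GGY} for analytic GIETs. We do not treat that situation.

The three arguments in the list compare two points $x,y$ using towers of width about $|x-y|$ or less. Such towers have height about $|x-y|^{-1}$ or more. An error of size $|x-y|$ on each floor then adds up to something which is not small, and one must prove that the errors cancel. We use a much lower and wider tower. If its height is $|x-y|^{-1/2}$, say, the errors add up to $O(|x-y|^{1/2})$ with no cancellation. Its base is still polynomially small in $|x-y|$, and so is the oscillation of the solution there. This removes the need for space decompositions, orbit approximations and estimates on non-linearity. We make no claim that the resulting exponent is optimal.

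The ingredients are classical. Step 1 in \S~\ref{sec:holder} is a recursive form of the decomposition into special Birkhoff sums of \cite{Zo2,MMY1}. Step 3 is the usual interpolation between a decaying error and a growing Lipschitz constant. Our Diophantine-like condition is modelled on that of \cite{GU2}. The contribution of this note is the observation that these ingredients suffice.

\section{Background material}

\subsection{Generalized interval exchange transformations}\label{sec:giet}
A \emph{GIET} of class $\cC^r$ is a bijection $T$ of $[0,1)$, given with a partition into $d$ intervals $I^1,\dots,I^d$ of the form $[a,b)$, such that each branch $T|_{I^j}$ extends to an increasing $\cC^r$ diffeomorphism between closed intervals. Derivatives at endpoints are one-sided. Class $\cC^{1+\beta}$ means that the derivative is $\beta$-H\"older, or Lipschitz if $\beta=1$. An \emph{IET} is a GIET whose branches are translations. The orders of the intervals $I^j$ and of the intervals $T(I^j)$ form the \emph{combinatorial datum}, which we always take to be irreducible.

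\smallskip\noindent{\it Conjugacies.}
As usual, a conjugacy between $T$ and $T_0$ is an increasing homeomorphism $h$ of $[0,1]$ which matches their partitions and satisfies $h\circ T=T_0\circ h$.

\smallskip\noindent{\it Distances.}
The $j$th branch of $T$ has a length $|I^j|$, a mean slope $\rho_j=|T(I^j)|/|I^j|$, and a \emph{profile} $\psi_j$. The profile is the diffeomorphism of $[0,1]$ obtained by rescaling the domain and range of the branch affinely. For $s=1,2$ and two GIETs with the same combinatorial datum, set
\[
d_{\cC^s}(T,\tilde T)=\max_j\big||I^j|-|\tilde I^j|\big|+\max_j|\rho_j-\tilde\rho_j|+\max_j\|\psi_j-\tilde\psi_j\|_{\cC^s}.
\]
The distance is infinite if the data differ. The values of $DT$ on $I^j$ are those of $\rho_jD\psi_j$, and an IET has $\rho_j=1$ and $\psi_j=\mathrm{Id}$. Since $|\log t|\leq2|t-1|$ for $t\geq1/2$, we get
\begin{equation}\label{eq:dist}
\|\log DT\|_\infty\leq2\,d_{\cC^1}(T,\cI_d)\qquad\text{whenever }d_{\cC^1}(T,\cI_d)\leq1/2 .
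\end{equation}

\smallskip\noindent{\it Boundary.}
Each endpoint of an interval $I^j$ corresponds to a singularity of the surface which suspends $T$. The vector $\mathcal B(T)$ lists, for each singularity, the sum of the jumps of $\log DT$ (extended by zero outside $[0,1)$) at the corresponding endpoints; see \cite{MMY2,GU1}. It enters this note only through Theorem C.

\subsection{Renormalisation}\label{sec:ren}
The facts recalled here can be found in \cite{Vi,MMY1}. A step of \emph{Rauzy--Veech induction} compares the rightmost interval $I^j$ with the rightmost interval $T(I^j)$, deletes the shorter one, and takes the first return map to what remains. This map again exchanges $d$ intervals. The step is of one of two types, according to which interval is deleted. Almost every IET $T_0$ satisfies Keane's condition, which we assume from now on. The induction then continues forever and the inducing intervals shrink to $0$.

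\smallskip\noindent{\it Notation.}
An \emph{acceleration} $\cR$ selects induction times $0=r_0<r_1<\cdots$ depending on $T_0$. Let $T_0^{(k)}$ be the IET obtained after $r_k$ steps. Denote its domain by $I_k$ and its exchanged intervals by $I_k^1,\dots,I_k^d$, and put
\[
\ell_k=|I_k|,\qquad m_k=\min_j|I_k^j| .
\]
Thus $I_k=[0,\ell_k)$. Both sequences are non-increasing, because a step reduces one of the $d$ lengths and keeps the others.

The type of a step depends only on the order of two endpoints, so a conjugacy $h$ carries the induction of $T$ to that of $T_0$. After $r_k$ steps $T$ becomes its first return map $T^{(k)}$ to $h^{-1}(I_k)$, and
\begin{equation}\label{eq:conj}
h\circ T^{(k)}=T_0^{(k)}\circ h .
\end{equation}
The renormalisation $\cR^kT$ is $T^{(k)}$ rescaled linearly to $[0,1)$.

\smallskip\noindent{\it Rohlin towers.}
For $k\leq l$, the interval $I_k$ is the disjoint union of $d$ towers over $I_l$. The \emph{floors} of the $j$th tower are $I_l^j$ and its images under $T_0^{(k)}$ before the first return to $I_l$. Each floor is a translate of $I_l^j$ and lies in a single exchanged interval of $T_0^{(k)}$. Comparing lengths, we see that
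\begin{equation}\label{eq:height}
\text{each tower of $T_0^{(k)}$ over $I_l$ has at most $\ell_k/m_l$ floors.}
\end{equation}
The floors of the towers of $T_0$ over $I_k$ form the \emph{dynamical partition} $\cP_k$ of $[0,1)$.

The \emph{incidence matrix} between two induction times counts the floors of each tower in each exchanged interval. Its norm is the sum of its entries. The entries do not decrease when the time interval is enlarged, and from any starting time they eventually become all positive \cite[pp.~832--833]{MMY1}.

\smallskip\noindent{\it Accelerations.}
We allow $\cR$ to be any of the following, or a fixed power of one of them. This includes all the choices which occur in \cite{GU2}.
\begin{itemize}
\item The \emph{Zorich acceleration} $\cZ$, whose steps are the maximal runs of steps of one type.
\item The acceleration along the visits of the $\cZ$-orbit of $T_0$ to a fixed set which has positive measure in each Rauzy class.
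\item The \emph{positive acceleration}, for which $r_{k+1}$ is the first time $r$ such that the incidence matrix between $r_k$ and $r$ is positive.
\end{itemize}
We use Zorich's theorem \cite{Zo1}: \emph{on each of the finitely many Rauzy classes of $\cI_d$, the map $\cZ$ has an ergodic invariant probability measure $\mu$ equivalent to Lebesgue measure, and the incidence matrix $Z$ of one step of $\cZ$ satisfies $\log\|Z\|\in L^1(\mu)$.}

\section{Regularity of the conjugacy}

\subsection{Outline of the proof}
In \S~\ref{sec:DC} we check that typically the lengths $\ell_k$ and $m_k$ decay at most exponentially and without large jumps. In \S~\ref{sec:cons} we turn the hypotheses of Theorem B into two bounds on $u=\log D(h^{-1})$. In \S~\ref{sec:holder} we deduce that, for any $0<\gamma<|\log\lambda|$,
\[
|u(x)-u(y)|=O\big(e^{-\gamma k}+e^{\Theta k}|x-y|^\beta\big)
\]
uniformly in $x$, $y$ and $k$. It then remains to choose $k$.

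\subsection{The Diophantine-like condition}\label{sec:DC}

\begin{definition}[tame lengths]\label{def:tame}
Let $\Theta>0$. The IET $T_0$ is \emph{$\Theta$-tame} for the acceleration $\cR$ if
\[
1/m_k=O(e^{\Theta k})\qquad\text{and}\qquad \ell_k/m_{k+1}=e^{o(k)} .
\]
\end{definition}

\begin{lemma}[full measure]\label{lem:full}
There is $\Theta=\Theta(d,\cR)$ such that almost every $T_0\in\cI_d$ is $\Theta$-tame.
\end{lemma}

\begin{proof}
We may work in one Rauzy class. By the ergodic theorem, the times $t_0<t_1<\cdots$ at which a typical $\cZ$-orbit visits a set $E$ of positive measure satisfy
\begin{equation}\label{eq:visits}
t_i/i\longrightarrow1/\mu(E).
\end{equation}

Write $\bar\ell_n$ and $\bar m_n$ for the lengths along the Zorich acceleration. Then $-\log\bar\ell_n$ is the $n$th Birkhoff sum over $\cZ$ of the function $-\log\bar\ell_1$, and $0<-\log\bar\ell_1\leq\log\|Z\|$. Hence $\bar\ell_n=e^{-\theta n+o(n)}$ almost surely, for a constant $\theta>0$. Apply \eqref{eq:visits} to the set of IETs whose lengths all exceed $1/(2d)$. The first visit $t\geq n$ satisfies $t=n+o(n)$, and $\bar\ell_n\geq\bar m_n\geq\bar m_t\geq\bar\ell_t/(2d)$. So $\bar m_n=e^{-\theta n+o(n)}$ as well.

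Now let $n_k$ be the number of Zorich steps completed at time $r_k$. Since $\bar m_{n_k+1}\leq m_k\leq\ell_k\leq\bar\ell_{n_k}$, both $m_k$ and $\ell_k$ are of the form $e^{-\theta n_k+o(n_k)}$. It is therefore enough to find a constant $\kappa$ such that, almost surely,
\begin{equation}\label{eq:linear}
\limsup_{k\to\infty} n_k/k\leq\kappa\qquad\text{and}\qquad n_{k+1}-n_k=o(k).
\end{equation}
Any $\Theta>\kappa\theta$ will then do. The existence of such a $\kappa$ passes to powers of $\cR$, and for the first two accelerations in our list it follows from \eqref{eq:visits}.

For the positive acceleration, choose $p$ such that the IETs whose first $p$ Zorich steps have a positive incidence matrix form a set $E$ of positive measure. Let $s_i=t_{pi}$, and let $\sigma_i$ be the Rauzy--Veech time which corresponds to the Zorich time $s_i$. The matrix between $\sigma_i$ and $\sigma_{i+1}$ is positive, so $r_k\leq\sigma_i$ implies $r_{k+1}\leq\sigma_{i+1}$. By induction $r_k\leq\sigma_k$, and thus $n_k\leq s_k\sim pk/\mu(E)$. Moreover, if $k$ is large and $i\leq k$ is the least index with $r_k\leq\sigma_i$, then $n_{k+1}-n_k\leq s_{i+1}-s_{i-1}=o(k)$. This proves \eqref{eq:linear}.
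\end{proof}

\begin{remark}
Every IET which satisfies the \emph{typical positive growth} condition of \cite{GU2} is $\Theta$-tame for some $\Theta$. That condition asks that the incidence matrices $A_k$ between $r_k$ and $r_{k+1}$ be positive and grow subexponentially, and that their products grow at most exponentially. Positivity gives $m_k\geq\ell_{k+1}$, whence $1/m_k\leq\|A_k\cdots A_0\|$ and $\ell_k/m_{k+1}\leq\ell_k/\ell_{k+2}\leq\|A_k\|\,\|A_{k+1}\|$.
\end{remark}

\subsection{Consequences of the hypotheses}\label{sec:cons}

\begin{lemma}[the cohomological equation]\label{lem:coh}
Under the hypotheses of Theorem B, let $g=h^{-1}$ and $u=\log Dg$. Then $u$ is continuous on $[0,1]$, and there is $M>0$ such that:
\begin{itemize}
\item[(a)] the function $f=u\circ T_0-u$ satisfies $|f(x)-f(y)|\leq M|x-y|^\beta$ whenever $x$ and $y$ lie in the same exchanged interval of $T_0$;
\item[(b)] $|u\circ T_0^{(k)}-u|\leq M\lambda^k$ on $I_k$, for every $k\geq0$.
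\end{itemize}
\end{lemma}

\begin{proof}
The function $u$ is continuous because $g$ is a $\cC^1$ diffeomorphism. By \eqref{eq:conj} we have $g\circ T_0^{(k)}=T^{(k)}\circ g$. As $DT_0^{(k)}=1$, the chain rule gives
\[
u\circ T_0^{(k)}-u=(\log DT^{(k)})\circ g\qquad\text{on }I_k .
\]
For $k=0$ this implies (a), since $g$ is Lipschitz and $\log DT$ is $\beta$-H\"older on each branch. Rescaling does not change the values of the derivative, so \eqref{eq:conv} and \eqref{eq:dist} bound the absolute value of the right-hand side by $2C\lambda^k$ as soon as $C\lambda^k\leq1/2$. Enlarging $M$ to cover the finitely many other $k$, we obtain (b).
\end{proof}

\subsection{H\"older estimates}\label{sec:holder}
The rest of the argument involves only the standard IET $T_0$.

\begin{proposition}[H\"older continuity of the solution]\label{prop:holder}
Let $T_0$ be $\Theta$-tame and let $u$ be a continuous function on $[0,1]$ which satisfies {\rm(a)} and {\rm(b)}. Let $0<\gamma<|\log\lambda|$ and $\alpha=\beta\gamma/(\gamma+\Theta)$. Then
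\[
|u(x)-u(y)|\leq KM|x-y|^\alpha\qquad\text{for all }x,y\in[0,1],
\]
with $K$ independent of $u$ and $M$.
\end{proposition}

\begin{proof}
The constants $K_1,K_2$ below depend only on $T_0,\cR,\Theta,\lambda$ and $\gamma$.

\smallskip\noindent{\it Step 1: the base of the towers.}
Let $\omega_k=\sup_{I_k}|u-u(0)|$. By \eqref{eq:height}, every point of $I_k$ is reached from a point of $I_{k+1}$ in fewer than $\ell_k/m_{k+1}$ iterations of $T_0^{(k)}$. By (b), each iteration changes $u$ by at most $M\lambda^k$. Hence
\[
\omega_k\leq\omega_{k+1}+M\lambda^k\,\ell_k/m_{k+1}.
\]
Since $u$ is continuous at $0$, we have $\omega_k\to0$. Summing, and using $\ell_n/m_{n+1}=e^{o(n)}$, we get
\begin{equation}\label{eq:base}
\omega_k\leq M\sum_{n\geq k}\lambda^n\,\ell_n/m_{n+1}\leq K_1Me^{-\gamma k}.
\end{equation}

\smallskip\noindent{\it Step 2: two points in one floor.}
Let $x,y$ lie in the floor $T_0^nI_k^j$ of $\cP_k$, and write $x=T_0^nx'$ and $y=T_0^ny'$ with $x',y'\in I_k^j$. Then
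\[
u(x)-u(y)=u(x')-u(y')+\sum_{i=0}^{n-1}\big(f(T_0^ix')-f(T_0^iy')\big).
\]
For each $i<n$, the points $T_0^ix'$ and $T_0^iy'$ lie in the same exchanged interval, at distance $|x-y|$. Also $n\leq1/m_k$ by \eqref{eq:height}. Applying (a) to each term gives
\begin{equation}\label{eq:floor}
|u(x)-u(y)|\leq2\omega_k+M|x-y|^\beta/m_k .
\end{equation}
By continuity, \eqref{eq:floor} holds on the closure of the floor.

\smallskip\noindent{\it Step 3: choice of the scale.}
Let $x<y$ be any points of $[0,1]$ and let $k\geq0$. If $|x-y|\leq m_k$, the open interval $(x,y)$ contains at most one endpoint of $\cP_k$. Cutting there, we bound $|u(x)-u(y)|$ by twice the right-hand side of \eqref{eq:floor}. If $|x-y|>m_k$, then simply $|u(x)-u(y)|\leq2\omega_0\leq2\omega_0|x-y|^\beta/m_k$. In both cases, \eqref{eq:base} and $1/m_k=O(e^{\Theta k})$ give
\[
|u(x)-u(y)|\leq K_2M\big(e^{-\gamma k}+e^{\Theta k}|x-y|^\beta\big).
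\]
Choose $k\geq0$ such that $e^{-(\gamma+\Theta)(k+1)}<|x-y|^\beta\leq e^{-(\gamma+\Theta)k}$. The expression in parentheses is then at most $2e^{-\gamma k}\leq2e^{\gamma}|x-y|^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\Theta$ from Lemma~\ref{lem:full} and let $T_0$ be $\Theta$-tame. Every $\alpha$ as in \eqref{eq:alpha} equals $\beta\gamma/(\gamma+\Theta)$ for some $0<\gamma<|\log\lambda|$. By Lemma~\ref{lem:coh} and Proposition~\ref{prop:holder}, the function $u=\log D(h^{-1})$ is $\alpha$-H\"older. Since $u$ is bounded and $h$ is Lipschitz, the derivatives $D(h^{-1})=e^u$ and $Dh=e^{-u\circ h}$ are $\alpha$-H\"older too.
\end{proof}

\subsection{A quantitative version of Theorem B}
Near the space of IETs, the proof also bounds the distance from $h$ to the identity. A complement of this kind is stated in \cite[\S~3.5]{GU2} with no restriction on $C$; we claim it only for small $C$.

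\begin{cor}
Let $T_0$ be $\Theta$-tame, and let $T$ be a $\cC^2$ GIET conjugate to $T_0$ by a $\cC^1$ diffeomorphism $h$. Suppose that $d_{\cC^2}(\cR^kT,\cI_d)\leq C\lambda^k$ for all $k\geq0$, with $C\leq1/2$ and $0<\lambda<1$. If $\alpha$ satisfies \eqref{eq:alpha} with $\beta=1$, then $\|h-\mathrm{Id}\|_{\cC^{1+\alpha}}\leq K'C$, with $K'$ independent of $T$ and $C$.
\end{cor}

\begin{proof}
By \eqref{eq:dist}, property (b) holds with $M=2C$. Step 1 uses only (b), so $\omega_0\leq2K_1C$. The function $u$ vanishes somewhere because $\int_0^1e^u=1$, and therefore $\|u\|_\infty\leq4K_1C$. In particular $g$ and $h$ are $L$-Lipschitz with $L=e^{2K_1}$, and the intervals exchanged by $T$ have length at least $m_0/L$. The profiles of $T$ satisfy $|D^2\psi_j/D\psi_j|\leq2C$, so $|D\log DT|\leq2CL/m_0$. Thus (a) and (b) both hold with $\beta=1$ and $M=2CL^2/m_0$. By Proposition~\ref{prop:holder}, the $\alpha$-H\"older norm of $u$ is $O(C)$. The same follows for $Dh-1=e^{-u\circ h}-1$, and we conclude using $h(0)=0$.
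\end{proof}

\subsection{Deduction of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $\cR$ be the positive acceleration, and let $T_0$ belong to the full measure sets of both Theorem B and Theorem C. Given $T$ and $h$ as in the statement, Theorem C shows that $h$ is a $\cC^1$ diffeomorphism and that \eqref{eq:conv} holds with $\lambda=\rho$. Apply Theorem B with $\beta=1$. It follows that $h$ is a $\cC^{1+\alpha}$ diffeomorphism for every $0<\alpha<|\log\rho|/(|\log\rho|+\Theta)$, where $\Theta$ is the larger of $\Theta(4,\cR)$ and $\Theta(5,\cR)$.
\end{proof}

\end{document}
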